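\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\let \leq \leqslant
\let \geq \geqslant
\let \epsilon \varepsilon
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}

\title{Sharp Superconvergence Rates of the Discontinuous Galerkin Method on Non-uniform Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much superconvergence the degree $p$ upwind discontinuous Galerkin method for linear advection retains on a non-uniform mesh when the initial data are not specially corrected. Using the Laplace transform in time, we bound the Green's function of the scheme on an arbitrary mesh. This shows that the method is stable in every $L^q$ norm, with a constant depending only on $p$, and gives the rate at which each Legendre mode is damped. We deduce the exact worst-case order of superconvergence for every cellwise linear initial projection. For the $L^2$ projection, the order at the downwind points is $p+1+\frac{p}{2p+2}$ on quasi-uniform meshes. On arbitrary meshes it is $p+1+\min\{\frac1q,\frac{p}{2p+2}\}$ in $L^q$, with a sharp logarithmic factor at $q=2+\frac2p$. Finally, we extend the exponentially fast approach to order $2p+1$ from uniform to smoothly varying meshes. On meshes generated by a fixed bi-Lipschitz map, the $L^2$ projection leads to the full superconvergent form of the error if and only if the map has $p+1$ bounded derivatives.
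\end{abstract}

\section{Introduction}
This paper concerns the semi-discrete upwind discontinuous Galerkin (DG) method of degree $p\geq1$ for
\begin{equation}\label{eq:linear}
u_t+au_x=0,\qquad u(x,0)=u_0(x),
\end{equation}
where $a>0$ is a constant and $u_0$ is smooth and periodic. Chalmers and Krivodonova \cite[Theorem 2]{CK} showed that on a uniform mesh the method repairs its own initial error. If the initial projection satisfies a moment condition, as the $L^2$ projection does, then after an exponentially decaying transient the error has order $2p+1$ at the downwind points and order $p+2$ at the other right Radau points. We determine what becomes of this result on general meshes. For the $L^2$ projection and a fixed time $t>0$, the error at the downwind points has the following order in the (discrete) $L^q$ norm, $1\leq q\leq\infty$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
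\begin{tabular}{|l|l|}\hline
Class of meshes & Order\\ \hline\hline
smoothly varying & $2p+1$\\ \hline
quasi-uniform & $p+1+\frac{p}{2p+2}$\\ \hline
arbitrary & $p+1+\min\{\frac1q,\frac{p}{2p+2}\}$\\ \hline
\end{tabular}
\end{center}
In the last line a factor $|\log h|^{1/q}$ appears when $q=2+2/p$. We prove the corresponding estimates for every cellwise linear initial projection (Theorem \ref{th:main}). We show that the last two lines, including the logarithm, cannot be improved (Theorem \ref{th:sharp}), and that the smoothness required in the first line cannot be weakened for mapped meshes (Theorem \ref{th:mapped}). In particular, the $L^2$ projection always yields some superconvergence on quasi-uniform meshes, but a single jump in the cell size reduces the maximum-norm order below $p+\frac32$, both at the downwind points and at the other Radau points.

Superconvergence at the Radau points was conjectured by Biswas et al.\ \cite{BDF} and proved for ODEs by Adjerid et al.\ \cite{ADFK}. For \eqref{eq:linear}, Cheng and Shu \cite{CS} obtained order $p+\frac32$ and Yang and Shu \cite{YS} order $p+2$, starting from suitably chosen initial data. Cao, Zhang and Zou \cite{CZZ} constructed a corrected projection which, on quasi-uniform meshes, gives order $2p+1$ at the downwind points in the mean square and order $2p+\frac12$ pointwise. Their technique was carried over to upwind-biased fluxes in \cite{CLYZ} and to Runge--Kutta schemes in \cite{XMSZ}. In these energy arguments the initial error is propagated without decay, so it has to be superconvergent from the start. Indeed, the computations in \cite{CZZ} show a loss of order with the $L^2$ and Radau projections on a piecewise uniform mesh. The decay of the initial error on uniform meshes was studied by Fourier analysis in \cite{GZQ,CK}, and asymptotic expressions for the errors are derived in \cite{LR}. For non-uniform meshes and the $L^2$ projection, we know of no earlier bound beyond order $p+1$ except in negative norms \cite{CLSS}. We use the corrected projection of \cite{CZZ} throughout, as the function with which the numerical solution is compared. Our lower bounds use duality in the manner of \cite{CLSS}.

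Our main tool is an estimate which gives stability and damping at once (Theorem \ref{th:damp}). It rests on the fact that a cell transmits a signal through a Pad\'e approximant of the exponential, which goes back to Lesaint and Raviart \cite{LeSR} and was developed in \cite{HA,Ain,KQ,CK}. The way we estimate products of these approximants is modelled on the maximum-norm theory of translation invariant schemes \cite{Tho,BT,CF}. Johnson and Pitk\"aranta \cite{JP} proved $L^q$ estimates with $q\neq2$ for DG methods of degree at most one on uniform and piecewise uniform triangulations. Our estimate is one-dimensional, but it holds for all degrees and places no restriction on the mesh.

Section 2 describes the scheme and the initial projections. In Section 3 we estimate the Green's function and prove the upper bounds. Section 4 contains the examples which show that they are sharp, and Section 5 discusses the results.

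\section{DG Method}
We rescale so that $a=1$ and the period is $1$. The cells $I_j=[x_j,x_{j+1}]$, of size $h_j$, are extended periodically to all $j\in\mathbb Z$. We put
\[
h=\max_j h_j,\qquad \hh(x)=h_j\ \text{ for }x\in I_j,\qquad \nu=2p+2.
\]
A mesh is quasi-uniform with constant $\kappa$ if $h\leq\kappa h_j$ for all $j$. Let $V_h$ be the space of periodic piecewise polynomials of degree at most $p$. For $v\in V_h$ we write $v_j\in\Pp_p$ for its restriction to $I_j$, mapped to $\xi\in[-1,1]$, and $|v_j|$ for the maximum norm of $v_j$. The norm $\|\cdot\|_q$ and the inner product $(\cdot,\cdot)$ are taken over one period. Until further notice constants depend only on $p$.

Let $P_k$ be the Legendre polynomials and $R^-_{p+1}=P_{p+1}-P_p$ the right Radau polynomial. The polynomial
\[
\beta=\sum_{k=0}^p(-1)^k(2k+1)P_k=(-1)^p\frac{d}{d\xi}R^-_{p+1}
\]
satisfies $\frac12\int_{-1}^1\beta V\,d\xi=V(-1)$ for $V\in\Pp_p$. As in \cite[Section 2]{CK}, the scheme can be written as $U_t+DU=0$, where
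\begin{equation}\label{eq:D}
h_j(Dv)_j=2v_j'+\big(v_j(-1)-v_{j-1}(1)\big)\beta=Av_j-v_{j-1}(1)\beta,\qquad AV=2V'+V(-1)\beta.
\end{equation}
The solution operator is $S(t)=e^{-tD}$. We also need the operator $A_0V=AV-V(1)\beta$, which annihilates constants and maps $\Pp_p$ into the polynomials of mean zero.

\begin{prop}\label{pr:A}
The eigenvalues of $A$ have positive real parts. So do the eigenvalues of $A_0$ on the polynomials of mean zero.
\end{prop}
\begin{proof}
If $(z+A)V=\gamma\beta$ with $z,\gamma\in\mathbb C$, multiplying by $\overline V$ and integrating gives
\begin{equation}\label{eq:energy}
\re z\int_{-1}^1|V|^2d\xi+|V(1)|^2+|V(-1)-\gamma|^2=|\gamma|^2.
\end{equation}
Let $\re z\geq0$, and let $\gamma=0$ or $\gamma=V(1)$. Then $V(-1)=\gamma$, so $zV+2V'=0$ and the polynomial $V$ is constant. It vanishes if $\gamma=0$ or if its mean is zero.
\end{proof}

We denote by $\mu_{\min}$ the smallest real part of a non-zero eigenvalue of $A_0$. This is the damping rate of the non-physical modes in \cite{CK}. Since $A1=\beta$, we have $h_j(Dv)_j=A(v_j-v_{j-1}(1))$, and therefore
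\begin{equation}\label{eq:osc}
C^{-1}h_j|(Dv)_j|\leq|v_j-v_{j-1}(1)|\leq Ch_j|(Dv)_j|.
\end{equation}

We next recall the corrected projection of \cite{CZZ}, in a form suited to our purposes. Let $\Pi_0$ be the $L^2$ projection onto $V_h$. Let $\Pi_1$ be the right Radau projection, which preserves the moments of degree less than $p$ and the value at the downwind end of each cell. Integration by parts gives $D\Pi_1w=\Pi_0w'$ for continuous, piecewise smooth $w$. With $E=\Pi_1-\Pi_0$, the function $Ew$ is a multiple of $P_p$ on each cell, and $\|Ew\|_{L^q(I_j)}\leq Ch_j^{p+1}\|w^{(p+1)}\|_{L^q(I_j)}$.

For $0\leq k\leq p$, let $V_h^k$ consist of those $v\in V_h$ whose Legendre coefficients of degree less than $k$ vanish on every cell. If $v\in V_h^1$, the function equal to $\int_{x_j}^xv$ on $I_j$ is continuous and vanishes at the nodes. Let $Jv$ be its Radau projection. Then $DJv=v$, $|(Jv)_j|\leq Ch_j|v_j|$, and $Jv$ vanishes at the downwind points. Integration by parts shows that $J$ maps $V_h^k$ into $V_h^{k-1}$ for $k\geq1$, and that
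\begin{equation}\label{eq:mean}
\int_{I_j}J^kv\,dx=\frac1{k!}\int_{I_j}(x_{j+1}-x)^kv\,dx,\qquad v\in V_h^k.
\end{equation}
Thus the cell mean of $J^kv$ is a non-zero multiple of the $k$-th Legendre coefficient of $v$. We define
\[
\Pi_lw=\Pi_0w+\sum_{m=0}^{l-1}J^mEw^{(m)},\quad 0\leq l\leq p+1,\qquad \Pi=\Pi_{p+1}.
\]
It follows at once that
\begin{equation}\label{eq:Pi}
D\Pi_lw=\Pi_{l-1}w'\quad(l\geq1),\qquad \|(\Pi-\Pi_l)w\|_q\leq C\sum_{m=p+1+l}^{2p+1}\|\hh^mw^{(m)}\|_q.
\end{equation}
The error of $\Pi$ has the superconvergent form of \cite{CK}. In the next statement $R_{p+1}^{-,(-m)}$ is the $m$-fold integral of $R_{p+1}^-$ starting from $\xi=-1$.

\begin{prop}\label{pr:form}
Let $w\in W^{2p+1,\infty}$. On each cell, $\Pi w-w$ vanishes at the downwind point, its $m$-th Legendre coefficient is $\Oh(h_j^{2p+1-m})$ for $m\leq p$, and
\begin{equation}\label{eq:form}
\Pi w-w=\sum_{m=0}^{p-1}\alpha_{jm}R^{-,(-m)}_{p+1}+\Oh(h_j^{2p+1}),\qquad \alpha_{jm}=\Oh(h_j^{p+1+m}).
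\end{equation}
\end{prop}
\begin{proof}
The first two claims follow from the properties of $J$, because $J^mEw^{(m)}$ lies in $V_h^{p-m}$ and is $\Oh(h_j^{p+1+m})$. For \eqref{eq:form} we may replace $w$ on $I_j$ by its Taylor polynomial of degree $2p$. Then $D\Pi w=\Pi w'$ on $I_j$. Put $\epsilon[w]=\Pi w-w$ and $\rho=\frac{(-1)^{p+1}}2R^-_{p+1}$, so that $\rho(-1)=1$ and $\beta=-2\rho'$. By \eqref{eq:D},
\[
\epsilon[w]=\epsilon[w](x_j^+)\,\rho+\int_{x_j}^x\epsilon[w'].
\]
We iterate this identity, using $\epsilon[w^{(m)}]=\Oh(h_j^{p+1})$ and $\epsilon[w^{(p)}]=0$.
\end{proof}

It therefore remains to estimate $\theta=U-\Pi u$. By \eqref{eq:Pi} and Duhamel's formula,
\begin{equation}\label{eq:duhamel}
\theta(t)=S(t)\theta(0)+\int_0^tS(t-\tau)(\Pi-\Pi_p)u_x(\tau)\,d\tau,\qquad \|(\Pi-\Pi_p)u_x\|_q\leq C\|\hh^{2p+1}\partial_x^\nu u\|_q.
\end{equation}

\begin{defi}
An \emph{initial projection} $Q$ is obtained by applying, on every cell, the same bounded linear map $C^p[-1,1]\to\Pp_p$ which reproduces $\Pp_p$. Put $\Phi_m=(Q-\Pi)(\xi+1)^m/(2^mm!)$. We call $Q$ \emph{complete} if $\Phi_m=0$ for all $m\leq2p$. Otherwise $Q$ has \emph{type} $(n,k)$, where $n$ is the least index with $\Phi_n\neq0$ and $k$ is the lowest degree in the Legendre expansion of $\Phi_n$. We say that $Q$ satisfies the \emph{moment condition} if
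\[
\int_{-1}^1(Qw-w)P_m\,d\xi=0\qquad\text{for } w\in\Pp_{2p-m},\quad 0\leq m\leq p.
\]
\end{defi}

Note that $p+1\leq n\leq2p$ and $0\leq k\leq p$. The moment condition says that the $m$-th moment of the projection error is $\Oh(h^{2p+1-m})$, which is the hypothesis of \cite[Theorem 2]{CK}. All the $\Pi_l$ satisfy it. The projections $\Pi_p$ and $\Pi$ are complete, and by \eqref{eq:mean} the projection $\Pi_l$ has type $(p+1+l,p-l)$ for $l<p$. In particular, the $L^2$ projection has type $(p+1,p)$.

From now on $U(0)=Qu_0$. Taylor's theorem gives
\begin{equation}\label{eq:init}
\theta(0)=\sum_{m=p+1}^{2p}v^{[m]}+\Oh(h^{2p+1}),\qquad v^{[m]}_j=h_j^mu_0^{(m)}(x_j)\Phi_m.
\end{equation}
Under the moment condition, Proposition \ref{pr:form} shows that $v^{[m]}\in V_h^{2p+1-m}$.

\section{Laplace Analysis}
A non-uniform mesh has no translation invariance in space, so we transform in time. We begin with a single cell. Define
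\[
T(z)=\big[(z+A)^{-1}\beta\big](1),\qquad b_k(z)=\big[(z+A)^{-1}P_k\big](1).
\]
The function $T(-z)$ is the $\frac p{p+1}$ Pad\'e approximant of $e^z$ \cite{LeSR,CK}. We derive the properties we need directly.

\begin{lemma}\label{le:pade}
There are $\delta,c,K>0$, with $K\delta^{\nu-1}\leq\frac12$, such that the eigenvalues of $A$ have real parts greater than $2\delta$ and, for $\re z\geq-\delta$,
\[
|T(z)|\leq\frac{e^{-\psi(\re z)}}{(1+c|z|^\nu)^{1/\nu}},\qquad |b_k(z)|\leq\frac{C\min\{1,|z|^k\}}{1+|z|},
\]
where $\psi(x)=\min\{x,\delta\}-K(\min\{x,\delta\})^\nu$.
\end{lemma}
\begin{proof}
Suppose $(z+A)V=\gamma\beta+F$. Multiply by $\frac12e^{z(\xi+1)/2}$ and integrate. Since $\frac12\int\beta e^{z(\xi+1)/2}d\xi=1+\Oh(z^{p+1})$ as $z\to0$, we obtain
\begin{equation}\label{eq:out}
e^zV(1)=\gamma+\frac12\int_{-1}^1Fe^{z(\xi+1)/2}d\xi+\big(V(-1)-\gamma\big)\Oh(z^{p+1}).
\end{equation}
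Taking $\gamma=0$ and $F=P_k$ shows that $b_k(z)=\Oh(z^k)$. With Proposition \ref{pr:A}, this proves the bound on $b_k$ for small $\delta$.

Now take $\gamma=1$, $F=0$, and let $d=V(-1)-1$. Then $zV+2V'=-d\beta$, so for $z\neq0$ we have $V=-d\sum_{m=0}^p(-2)^mz^{-m-1}\beta^{(m)}$. Evaluating at $\xi=-1$ gives
\[
d\,\chi(z)=-z^{p+1},\qquad \chi(z)=z^{p+1}+\sum_{m=0}^p(-2)^m\beta^{(m)}(-1)z^{p-m},\qquad\chi(0)\neq0.
\]
By \eqref{eq:out}, $e^zT(z)=1+c_*z^\nu+\Oh(z^{\nu+1})$ with $c_*$ real. By \eqref{eq:energy}, $|T(z)|<1$ for $\re z\geq0$, $z\neq0$, and $|T(\ii y)|^2=1-y^\nu/|\chi(\ii y)|^2$. Hence $c_*\ii^\nu=-c_0$, where $c_0=\frac12\chi(0)^{-2}>0$. Writing $x=\re z$ and using Young's inequality, we find $K,\eta>0$ such that
\[
\log|T(z)|=-x-c_0|z|^\nu+\Oh\big(|x||z|^{\nu-1}+|z|^{\nu+1}\big)\leq-x+Kx^\nu-\tfrac12c_0|z|^\nu,\qquad|z|\leq\eta.
\]
We decrease $\eta$ until $\nu K\eta^{\nu-1}\leq\frac12$. Then $x-Kx^\nu$ increases on $[-\eta,\eta]$, and the claim follows in $|z|\leq\eta$ for any $\delta\leq\eta$ and small $c$. Finally, $T(z)=\Oh(1/z)$ at infinity. By compactness, for small $\delta$ we have $|T(z)|\leq\min\{e^{-2\delta},C/|z|\}$ on $\{|z|\geq\eta,\ x\geq-\delta\}$. As $\psi\leq\delta$, the claim holds there too if $c$ is small.
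\end{proof}

We now view the scheme on the whole line, where $D$ is a bounded, block bidiagonal operator on bounded sequences $(v_j)$. Let $G^k_{ji}(t)\in\Pp_p$ be the solution on $I_j$ whose initial value is $P_k$ on $I_i$ and zero elsewhere. It vanishes for $j<i$, and $G^k_{ii}(t)=e^{-tA/h_i}P_k$. For $j>i$, \eqref{eq:D} shows that its Laplace transform is
\begin{equation}\label{eq:Ghat}
\widehat G^k_{ji}(s)=h_i\,b_k(sh_i)\prod_{i<m<j}T(sh_m)\;(sh_j+A)^{-1}\beta.
\end{equation}
For $i\leq j$ we put
\[
d_{ij}=\sum_{m=i}^jh_m,\qquad \ell_{ij}=\Big(\sum_{m=i}^jh_m^\nu\Big)^{1/\nu},\qquad\Omega_{ij}(\sigma)=\sum_{m=i}^j\psi(\sigma h_m).
\]

\begin{lemma}\label{le:green}
On any mesh, for $i\leq j$, $t\geq0$ and $\sigma\geq-\delta/(2\ell_{ij})$,
\[
|G^k_{ji}(t)|\leq C\frac{h_i}{\ell_{ij}}\Big(1+\frac{\ell_{ij}}h\Big)^{-k}e^{\sigma t-\Omega_{ij}(\sigma)}.
\]
\end{lemma}
\begin{proof}
The function $\psi$ is bounded on $[-\delta,\infty)$, so the case $i=j$ follows from $|G^k_{ii}(t)|\leq Ce^{-2\delta t/h_i}$. Let $i<j$, fix $\xi$, and drop the indices of $G$, $\ell$ and $\Omega$. By \eqref{eq:Ghat}, $G/h_i$ is a convolution of functions of $t\geq0$, one for each cell. The $m$-th function is bounded by $Ch_m^{-1}e^{-2\delta t/h_m}$. For $\re s\geq-\delta/h_m$ its transform is bounded by
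\begin{equation}\label{eq:factor}
e^{-\psi(h_m\re s)}(1+c|sh_m|^\nu)^{-1/\nu},
\end{equation}
up to a factor $C$ in the two end cells only. For $m=i$ we may also insert the factor $|sh_i|^k$. Let $H=\max_{i\leq m\leq j}h_m$ and $M=(\ell/H)^\nu$.

\emph{Case 1: $M\geq p+2$.} Bernoulli's inequality gives $1+c|sh_m|^\nu\geq(1+c|sH|^\nu)^{(h_m/H)^\nu}$, and so
\[
\prod_{m=i}^j(1+c|sh_m|^\nu)\geq\Big(1+\frac{c|s\ell|^\nu}M\Big)^M\geq\Big(1+\frac{c|s\ell|^\nu}{p+2}\Big)^{p+2}.
\]
Thus $|\widehat G(s)|\leq Ch_i|sh_i|^k(1+|s|\ell)^{-p-2}e^{-\Omega(\sigma)}$ on the line $\re s=\sigma$. Inverting the transform on this line gives $|G|\leq C(h_i/\ell)^{k+1}e^{\sigma t-\Omega(\sigma)}$. This suffices because $h_i/\ell\leq\min\{1,h/\ell\}$.

\emph{Case 2: $M<p+2$.} Now $\ell\leq CH\leq Ch$, and it suffices to prove $|G|\leq Ch_iH^{-1}e^{\sigma t-\Omega(\sigma)}$. Set aside one cell of size $H$. Let $f$ be the convolution of the functions belonging to the other cells, and let $d$, $\lambda$ and $\Omega'$ be formed from those cells in the same way as $d_{ij}$, $\ell_{ij}$ and $\Omega_{ij}$. Since $\prod(1+a_m)\geq1+\sum a_m$ for $a_m\geq0$, \eqref{eq:factor} gives
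\begin{equation}\label{eq:fhat}
|\widehat f(s)|\leq Ce^{-\Omega'(\re s)}(1+|s|\lambda)^{-1},\qquad\re s\geq-\delta/\lambda.
\end{equation}
If $\sigma\lambda>\delta/2$, then $|\widehat G(s)|\leq Ch_ie^{-\Omega(\sigma)}/(H\lambda|s|^2)$ on $\re s=\sigma$. The integral of $|s|^{-2}$ along this line is $\pi/\sigma\leq C\lambda$, and the bound follows.

Otherwise $|\sigma|\lambda\leq\delta/2$. For $|\sigma'|\leq\delta/\lambda$ we have $\Omega'(\sigma')=\sigma'd-K(\sigma'\lambda)^\nu$, so \eqref{eq:fhat} and Plancherel's theorem yield $\|e^{-\sigma'(t-d)}f\|_{L^2(dt)}\leq C\lambda^{-1/2}$. We use this with $\sigma'=\sigma\pm\epsilon$, where $\epsilon=\delta/(2\lambda)$. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty e^{-\sigma(t-d)}|f|\,dt\leq\epsilon^{-1/2}\big\|e^{\epsilon|t-d|}e^{-\sigma(t-d)}f\big\|_{L^2(dt)}\leq C.
\]
The function belonging to the cell that was set aside is bounded by $CH^{-1}e^{\sigma t}$. Convolving it with $f$ gives $|G|\leq Ch_iH^{-1}e^{\sigma(t-d)}$, and $\sigma d\geq\Omega'(\sigma)\geq\Omega(\sigma)-C$.
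\end{proof}

Lemma \ref{le:green} indicates that a signal starting at $x$ has spread, by time $t$, over the length
\[
\ell(x,t)=\Big(\int_x^{x+t}\hh(y)^{2p+1}dy\Big)^{1/\nu}.
\]
The next theorem shows that each vanishing moment of the data gains a factor $h/\ell$.

\begin{theorem}\label{th:damp}
There is a constant $C$, depending only on $p$, such that on every mesh and for all $t\geq0$, $1\leq q\leq\infty$ and $0\leq k\leq p$,
\[
\|S(t)v\|_q\leq C\big\|\big(1+\ell(\cdot,t)/h\big)^{-k}v\big\|_q,\qquad v\in V_h^k.
\]
In particular, $\|S(t)v\|_q\leq C\|v\|_q$ for all $v\in V_h$.
\end{theorem}
\begin{proof}
Within a cell $\ell(\cdot,t)^\nu$ varies by at most $h^\nu$, so we may freeze the weight at $x_i$. Since the weight decreases with $k$, we may also assume that $v$ is a multiple of $P_k$ on each cell. Put $\Gamma_{ji}=(1+\ell(x_i,t)/h)^k|G^k_{ji}(t)|$. By Schur's test and periodicity it suffices to prove
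\begin{equation}\label{eq:schur}
\sum_{i\leq j}\Gamma_{ji}\leq C\quad\text{for each }j,\qquad\sum_{j\geq i}h_j\Gamma_{ji}\leq Ch_i\quad\text{for each }i.
\end{equation}

Suppose $d_{ij}\leq t$, and let $y=(t-d_{ij})/\ell_{ij}$. Then
\[
\ell(x_i,t)^\nu\leq\ell_{ij}^\nu+h^{\nu-1}\ell_{ij}y\leq(h+\ell_{ij})^\nu(1+y).
\]
For $\sigma=-\delta/(2\ell_{ij})$ we have $\sigma t-\Omega_{ij}(\sigma)=-\delta y/2+K(\delta/2)^\nu$, and half of this decay absorbs the power of $1+y$. If instead $d_{ij}>t$, then $\ell(x_i,t)\leq\ell_{ij}$. Hence Lemma \ref{le:green} gives
\[
\Gamma_{ji}\leq C\frac{h_i}{\ell_{ij}}B_{ij},\qquad
B_{ij}=\begin{cases}\exp\big(-\delta(t-d_{ij})/(4\ell_{ij})\big),&d_{ij}\leq t,\\ \inf_{\sigma\geq0}\exp\big(\sigma t-\Omega_{ij}(\sigma)\big),&d_{ij}>t.\end{cases}
\]
Neither $B_{ij}$ nor $\ell_{ij}$ changes when the order of the cells is reversed. So both bounds in \eqref{eq:schur} follow once we show that $\sum_{j\geq i}h_jB_{ij}/\ell_{ij}\leq C$ on every mesh. We will use the elementary inequality
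\begin{equation}\label{eq:elem}
\sum_ma_m\exp\Big(-c\sum_{m'<m}a_{m'}\Big)\leq\frac{e^c}c,\qquad0\leq a_m\leq1,\quad c>0.
\end{equation}
Let $j_*$ be the first index with $d_{ij_*}>t$.

For $i\leq j<j_*$, put $\lambda=\ell_{i,j_*-1}$ and $y_j=\sum_{j<m<j_*}h_m$. Then $y_j\leq t-d_{ij}$ and $\ell_{ij}\leq\lambda\leq\ell_{ij}+y_j$. Therefore
\[
\frac{B_{ij}}{\ell_{ij}}\leq\frac1\lambda\Big(1+\frac{y_j}{\ell_{ij}}\Big)e^{-\delta y_j/(4\ell_{ij})}\leq\frac C\lambda e^{-\delta y_j/(8\lambda)}.
\]
These terms are summed by \eqref{eq:elem}, with $a_j=h_j/\lambda$ taken in order of decreasing $j$.

For $j\geq j_*$, put $\lambda=\ell_{ij_*}$, $\sigma=\delta/\lambda$ and $a_m=\min\{1,h_m/\lambda\}$. Then $\Omega_{ij_*}(\sigma)\geq\sigma t-K\delta^\nu$ and $\psi(\sigma h_m)\geq\delta a_m/2$. Since $h_j/\ell_{ij}\leq a_j$, we get
\[
\frac{h_jB_{ij}}{\ell_{ij}}\leq Ca_j\exp\Big(-\frac\delta2\sum_{j_*<m\leq j}a_m\Big),
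\]
and \eqref{eq:elem} applies again.
\end{proof}

By \eqref{eq:osc}, $\|Dv\|_1$ is equivalent to the total variation of $v$. Since $D$ commutes with $S(t)$, Theorem \ref{th:damp} also bounds the total variation of the DG solution by $C$ times its initial value. On quasi-uniform meshes the theorem takes a simpler form.

\begin{cor}\label{co:qu}
On a quasi-uniform mesh, with $C=C(p,\kappa)$,
\begin{align*}
\|S(t)v\|_q&\leq C(1+t/h)^{-k/\nu}\|v\|_q,&&v\in V_h^k,\\
\|DS(t)v\|_q&\leq Ch^{-1}(1+t/h)^{-1/\nu}\|v\|_q,&&v\in V_h.
\end{align*}
\end{cor}
\begin{proof}
The first bound holds because $\ell(x,t)\geq\kappa^{-1}h(t/h)^{1/\nu}$. For the second, \eqref{eq:mean} provides $y\in V_h^1$ such that $v-Jy\in V_h^1$ and $\|y\|_q\leq Ch^{-1}\|v\|_q$. We write $DS(t)v=S(t)y+DS(t)(v-Jy)$ and use the first bound together with $\|Df\|_q\leq Ch^{-1}\|f\|_q$.
\end{proof}

The damping is exponential when both the mesh and the data vary smoothly from cell to cell. For a sequence of numbers or of polynomials in $\xi$, let
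\[
\nabla v_j=v_j-v_{j-1},\qquad\|v\|_{(r)}=\max_{0\leq m\leq r}h^{-m}\sup_j|\nabla^mv_j|.
\]

\begin{defi}
A mesh is \emph{$r$-smooth} with constant $\kappa$ if $h\leq\kappa h_j$ and $|\nabla^mh_j|\leq\kappa h^{m+1}$ for all $j$ and $1\leq m\leq r$.
\end{defi}

By Leibniz's rule, $\|vw\|_{(r)}\leq C\|v\|_{(r)}\|w\|_{(r)}$. Moreover, if $\|\nabla y/h\|_{(r-1)}\leq\kappa$, then the sequence $F(y_j)$ satisfies $\|F(y)\|_{(r)}\leq C\|F\|_{W^{r,\infty}}$, the norm of $F$ being taken on an interval containing all $y_j$. This follows by induction from $\nabla F(y_j)=\nabla y_j\int_0^1F'(y_j-\tau\nabla y_j)\,d\tau$. On an $r$-smooth mesh it applies to $y_j=x_j$ and to $y_j=h_j/h$.

\begin{lemma}\label{le:smooth}
Let the mesh be $r$-smooth, $m\geq r$ and $0<c<\mu_{\min}$. Then, with $C=C(p,m,\kappa,c)$,
\[
\|D^mS(t)v\|_\infty\leq C\big(h^{r-m}+h^{-m}e^{-ct/h}\big)\|v\|_{(r)},\qquad v\in V_h.
\]
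\end{lemma}
\begin{proof}
We use induction on $r$. The case $r=0$ follows from Theorem \ref{th:damp} and the inverse inequality. Let $r\geq1$ and $\|v\|_{(r)}=1$. Split $v=\bar v+v^\circ$, where $\bar v$ consists of the cell means. By \eqref{eq:D}, for any $f\in V_h$,
\[
h_j(Df)_j=A_0f_j+\nabla f_j(1)\,\beta.
\]
Hence $\|D\bar v\|_{(r-1)}\leq C$, and the induction hypothesis gives the required bound for $D^mS(t)\bar v=D^{m-1}S(t)D\bar v$.

Next let $W_j(t)=e^{-tA_0/h_j}v^\circ_j$ and fix $c<c_1<\mu_{\min}$. On polynomials of mean zero, the map $y\mapsto e^{-(t/h)A_0/y}$ and its first $r$ derivatives are $\Oh(e^{-c_1t/h})$ for $y\in[1/\kappa,1]$. So $\|W(t)\|_{(r)}\leq Ce^{-c_1t/h}$. The residual $F=W_t+DW$ is $F_j=h_j^{-1}\nabla W_j(1)\beta$, whence $\|F(t)\|_{(r-1)}\leq Ce^{-c_1t/h}$. Since $S(t)v^\circ=W(t)-\int_0^tS(t-\tau)F(\tau)\,d\tau$, the induction hypothesis gives
\[
\|D^mS(t)v^\circ\|_\infty\leq Ch^{-m}e^{-c_1t/h}+C\int_0^t\big(h^{r-1-m}+h^{-m}e^{-c(t-\tau)/h}\big)e^{-c_1\tau/h}d\tau,
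\]
which is at most $C(h^{r-m}+h^{-m}e^{-ct/h})$.
\end{proof}

We can now prove the main result. For a projection of type $(n,k)$ and $Y\geq2$, define
\[
\Theta_q(Y)=\begin{cases}Y^{-k/\nu},&1/q>k/\nu,\\(Y^{-1}\log Y)^{1/q},&1/q=k/\nu,\\Y^{-1/q},&1/q<k/\nu.\end{cases}
\]

\begin{theorem}\label{th:main}
Let $u_0\in W^{2p+2,\infty}$ be periodic, let $U$ be the DG solution with $U(0)=Qu_0$, and let $\theta=U-\Pi u$. If $Q$ is complete, then $\|\theta(t)\|_\infty\leq C(1+t)h^{2p+1}$ on every mesh. If $Q$ has type $(n,k)$, the following hold, with $Y=\min\{t,1\}/h$.
\begin{enumerate}
\item[(a)] On every mesh, for $1\leq q\leq\infty$ and $Y\geq2$,
\[
\|\theta(t)\|_q\leq C\big(h^n\Theta_q(Y)+th^{2p+1}\big).
\]
\item[(b)] On a quasi-uniform mesh, for $Y\geq2$,
\[
\|\theta(t)\|_\infty\leq C\big(h^nY^{-k/\nu}+th^{2p+1}\big).
\]
\item[(c)] If $Q$ satisfies the moment condition and the mesh is $(2p+1-n)$-smooth, then for $0<c<\mu_{\min}$ and all $t\geq0$,
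\[
\|\theta(t)\|_\infty\leq C\big(h^ne^{-ct/h}+(1+t)h^{2p+1}\big).
\]
\end{enumerate}
Here $C$ is $\|u_0\|_{W^{2p+2,\infty}}$ times a constant depending only on $p$, $Q$ and, where they occur, $q$, $\kappa$ and $c$.
\end{theorem}
\begin{proof}
By Theorem \ref{th:damp}, the integral in \eqref{eq:duhamel} is $\Oh(th^{2p+1})$ in the maximum norm. Together with \eqref{eq:init}, this settles the case of a complete projection. For type $(n,k)$ it gives
\begin{equation}\label{eq:lead}
\theta(t)=S(t)v+\Oh(h^{n+1}+th^{2p+1}),\qquad v=v^{[n]}\in V_h^k,\qquad|v|\leq C\hh^n.
\end{equation}
The term $h^{n+1}$ is absorbed by the bounds in (a) and (b), since $Y\leq1/h$ and $k/\nu<\frac12$. Part (b) now follows from Corollary \ref{co:qu}.

In (a), the case $q=\infty$ is stability. The case $q<2$ follows from $q=2$, because then $\Theta_q=\Theta_2$. Let $2\leq q<\infty$ and $\tau=\min\{t,1\}$. As $nq\geq2p+1$, Theorem \ref{th:damp} gives
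\[
\|S(t)v\|_q^q\leq Ch^{nq}\int_0^1(\hh/h)^{2p+1}\big(1+(\ell(x,\tau)/h)^\nu\big)^{-kq/\nu}dx.
\]
Cover $[0,1]$ by at most $2/\tau$ intervals $[x_*,x_*+\tau]$. On such an interval,
\[
(\ell(x,\tau)/h)^\nu\geq y(x):=\frac1h\int_x^{x_*+\tau}(\hh/h)^{2p+1},\qquad0\leq y(x)\leq Y.
\]
Taking $y$ as the variable of integration, we obtain
\[
\|S(t)v\|_q^q\leq\frac{Ch^{nq}}Y\int_0^Y(1+y)^{-kq/\nu}dy\leq Ch^{nq}\Theta_q(Y)^q.
\]

For (c), put $g^{[m]}=J^mv^{[2p+1-m]}$. There are fixed polynomials $\Psi_m$ such that
\begin{equation}\label{eq:gm}
\theta(0)=\sum_{m=1}^{2p+1-n}D^mg^{[m]}+\Oh(h^{2p+1}),\qquad g^{[m]}_j=h_j^{2p+1}u_0^{(2p+1-m)}(x_j)\Psi_m.
\end{equation}
Thus $\|g^{[m]}\|_{(m)}\leq Ch^{2p+1}$. Lemma \ref{le:smooth} with $r=m$ yields $\|S(t)D^mg^{[m]}\|_\infty\leq Ch^{2p+1}(1+h^{-m}e^{-ct/h})$, and we sum over $m$.
\end{proof}

Since $U-u=\theta+(\Pi u-u)$, Proposition \ref{pr:form} turns these bounds into statements about the error.

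\begin{cor}
The bounds of Theorem \ref{th:main} hold for the piecewise constant functions formed from the errors at the downwind points and from the errors in the cell averages. They hold at the interior right Radau points after adding $Ch^{p+2}$. In case (c), as soon as $t\geq(2p+1-n)c^{-1}h\log(1/h)$, the error $U-u$ has the form \eqref{eq:form} on every cell, with remainder $\Oh((1+t)h^{2p+1})$.
\end{cor}

A uniform mesh is $r$-smooth for every $r$. So part (c) contains the exponential approach to the superconvergent form found in \cite{CK}, here in the maximum norm and for data of finite regularity.

\section{Examples}
The examples in this section are analytical. They show that the bounds of Theorem \ref{th:main} are attained. The time $t>0$ is fixed, $u_0$ is smooth and $Q$ has type $(n,k)$. Constants may depend on $t$, $u_0$, $Q$, $q$ and $\kappa$, but not on $h$.

We test the numerical solution against a solution of the adjoint scheme. Integration by parts shows that the reflection $x\mapsto-x$ turns the adjoint $D^*$ into the DG operator of the reflected mesh. Let $\tilde\Pi_l$ and $\tilde\Pi$ be the corresponding mirror images of $\Pi_l$ and $\Pi$. Then $D^*\tilde\Pi_lw=-\tilde\Pi_{l-1}w'$, and Theorem \ref{th:damp} and the estimates in \eqref{eq:Pi} and \eqref{eq:duhamel} carry over. We write $\phi_t=\phi(\cdot-t)$.

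\begin{lemma}\label{le:dual}
On any mesh, for $g\in V_h$, $0\leq m\leq p$ and smooth periodic $\phi$,
\[
\big|(S(t)D^mg,\tilde\Pi\phi_t)-(-1)^m(g,\phi^{(m)})\big|\leq C\|g\|_\infty\Big(\|\ell(\cdot,t)^\nu\phi^{(m+\nu)}\|_1+\sum_{i=p+1}^{2p+1}h^i\|\phi^{(m+i)}\|_1\Big).
\]
\end{lemma}
\begin{proof}
Let $f=\phi^{(m)}$. The first inner product equals $(-1)^m(g,S(t)^*\tilde\Pi_{p+1-m}f_t)$. By \eqref{eq:Pi} and stability in $L^1$, replacing $\tilde\Pi_{p+1-m}$ by $\tilde\Pi$ costs at most the sum on the right-hand side. By the mirror image of \eqref{eq:duhamel},
\[
\|S(t)^*\tilde\Pi f_t-\tilde\Pi f\|_1\leq C\int_0^t\|\hh^{2p+1}f_\tau^{(\nu)}\|_1\,d\tau=C\|\ell(\cdot,t)^\nu f^{(\nu)}\|_1.
\]
Finally, replacing $\tilde\Pi f$ by $\Pi_0f$ again costs at most the sum, and $(g,\Pi_0f)=(g,f)$.
\end{proof}

\subsubsection*{Meshes with jumps in the cell size}
Let $u_0$ be non-constant. After a translation and a change of sign, we may assume that $u_0^{(n)}\geq c_0>0$ on an interval $[0,b]$ with $b<1$. A \emph{step} of width $\lambda$ is an interval $(y-\lambda,y+\lambda)\subset[0,b]$ on whose left half $\hh=h$ and on whose right half $\hh=\eta$, where $\eta\leq h/2$ is a constant. Fix $\zeta\in C_c^\infty(-1,1)$ with $\int_{-1}^0\zeta^{(k)}=1$ and $\int_0^1\zeta^{(k)}=-1$. Let $v=v^{[n]}$, as in \eqref{eq:lead}.

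\begin{lemma}\label{le:step}
There is a constant $\Lambda$ with the following property. Suppose that the mesh contains disjoint steps with centres $y_m$ and widths $\lambda_m$, and that
\begin{equation}\label{eq:wide}
\Lambda\big(h+\ell(x,t)\big)\leq\lambda_m\leq1/\Lambda\qquad\text{for all $x$ in the $m$-th step}.
\end{equation}
Let $\phi=\sum_ma_m\zeta((x-y_m)/\lambda_m)$ with $a_m\geq0$. Then
\begin{equation}\label{eq:pair}
|(S(t)v,\tilde\Pi\phi_t)|\geq ch^{n+k}\sum_ma_m\lambda_m^{1-k}.
\end{equation}
Consequently $\|S(t)v\|_q\geq ch^{n+k}L_q$, where $L_q=(\sum_m\lambda_m^{1-kq})^{1/q}$ and $L_\infty=\max_m\lambda_m^{-k}$.
\end{lemma}
\begin{proof}
We have $v=D^kg$ with $g=J^kv$ and $g_j=h_j^{n+k}u_0^{(n)}(x_j)\Psi$. Here $\Psi$ is a fixed polynomial, and its mean $\bar\Psi$ is non-zero by \eqref{eq:mean}. Replacing $\Psi$ by $\bar\Psi$ and $u_0^{(n)}(x_j)$ by $u_0^{(n)}(y_m)$, we see that the $m$-th term of $\phi$ contributes
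\[
a_m\lambda_m^{1-k}\Big(\bar\Psi\,u_0^{(n)}(y_m)(h^{n+k}-\eta^{n+k})+h^{n+k}\,\Oh(h/\lambda_m+\lambda_m)\Big)
\]
to $(g,\phi^{(k)})$. By \eqref{eq:wide}, its contribution to the error in Lemma \ref{le:dual} is at most $C\Lambda^{-1}h^{n+k}a_m\lambda_m^{1-k}$. This proves \eqref{eq:pair} for large $\Lambda$.

If $q'$ is the exponent conjugate to $q$, then \eqref{eq:Pi} and $h\leq\lambda_m$ give $\|\tilde\Pi\phi_t\|_{q'}\leq C(\sum_ma_m^{q'}\lambda_m)^{1/q'}$, with the usual reading for $q'=\infty$. We apply H\"older's inequality in \eqref{eq:pair}, taking $a_m=\lambda_m^{-k(q-1)}$ if $q<\infty$ and a single non-zero $a_m$ if $q=\infty$.
\end{proof}

We want lower bounds for point values and not only for norms of $\theta$. For $f\in V_h$, let $f^\flat$ be the piecewise constant function with values $f_j(\xi_j)$, where the points $\xi_j\in[-1,1]$ are arbitrary. The constants below do not depend on these points.

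\begin{theorem}\label{th:sharp}
Let $Q$ have type $(n,k)$, let $u_0$ be non-constant, and let $1\leq q\leq\infty$. In (a) and (b), let $1/h$ be a sufficiently large integer.
\begin{enumerate}
\item[(a)] If $0<t<1$, there is a mesh with largest cell size $h$ on which $\|\theta^\flat(t)\|_q\geq ch^n\Theta_q(1/h)$.
\item[(b)] For any $t>0$ there is a mesh with cell sizes $h$ and $h/2$ on which $\|\theta^\flat(t)\|_q\geq ch^{n+k/\nu}$.
\item[(c)] Let $u_0^{(n)}(y)\neq0$. Consider quasi-uniform meshes on which $\hh=h$ in a fixed left neighbourhood of $y$, and $\hh$ is a constant $\eta\leq h/2$ in a fixed right neighbourhood. Then $ch^{n+k/\nu}\leq\|\theta^\flat(t)\|_\infty\leq Ch^{n+k/\nu}$ for small $h$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f=S(t)v$. By \eqref{eq:lead}, $\theta^\flat=f^\flat+\Oh(h^{n+1})$, so it suffices to bound $f^\flat$ from below.

We start with (b) and (c). Put $\lambda=h\lceil2\Lambda(t/h)^{1/\nu}\rceil$. Since $\ell(x,t)\leq h(t/h)^{1/\nu}$, every step of width $\lambda$ satisfies \eqref{eq:wide} for small $h$. For (b), place as many such steps as fit side by side in $[0,b]$, starting at $0$ and with $\eta=h/2$, and fill the rest of the period with cells of size $h$. For (c), use the single step centred at $y$, choosing $[0,b]$ to be a neighbourhood of $y$. In both cases the relevant $L_q$ is at least $c\lambda^{-k}$, so $\|f\|_q\geq ch^{n+k/\nu}$. On the other hand, \eqref{eq:osc} and Corollary \ref{co:qu} give
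\[
\|f-f^\flat\|_q\leq Ch\|DS(t/2)S(t/2)v\|_q\leq Ch^{n+(k+1)/\nu}.
\]
This proves the lower bounds. The upper bound in (c) is Theorem \ref{th:main}(b).

For (a), let $b'=\frac12\min\{b,t,1-t\}$, let $B$ be a large integer, and put
\[
\lambda_m=Bh\big\lceil m^{1/(\nu-1)}\big\rceil,\qquad m=1,\dots,M.
\]
Here $M$ is the largest number for which $2\sum_m\lambda_m\leq b'$, so $M$ is of exact order $h^{-(\nu-1)/\nu}$ and $\lambda_M\to0$. Place steps of these widths side by side, starting at $0$, in the order $M,M-1,\dots,1$. Divide their left halves into cells of size $h$, and all the rest of the period into cells of size $\eta=h^{p+3}$. If $x$ lies in step $m$, then $[x,x+t]$ meets large cells only in the steps $1,\dots,m$. Therefore
\[
\ell(x,t)^\nu\leq h^{\nu-1}m\lambda_m+\eta^{\nu-1}\leq B^{1-\nu}\lambda_m^\nu+h^\nu,
\]
and \eqref{eq:wide} holds if $B$ is large and $h$ is small. For $q<\infty$,
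\[
h^kL_q\geq c\Big(h\sum_{m=1}^Mm^{(1-kq)/(\nu-1)}\Big)^{1/q}\geq c\,\Theta_q(1/h).
\]
The three cases in the definition of $\Theta_q$ correspond to the exponent of $m$ being greater than, equal to, or less than $-1$. For $q=\infty$ we have $h^kL_\infty\geq B^{-k}$.

It remains to replace $f$ by $f^\flat$. The function $\tilde\Pi\phi_t$ is supported on cells of size $\eta$. Moreover $\|Df\|_1\leq C\|Dv\|_1\leq C\sum_jh_j^n\leq Ch^{n-1}$ by Theorem \ref{th:damp}. So \eqref{eq:osc} gives
\[
|(f-f^\flat,\tilde\Pi\phi_t)|\leq C\eta\|Df\|_1\max_ma_m\leq Ch^{n+p+2}\max_ma_m.
\]
The right-hand side of \eqref{eq:pair} is at least $ch^{n+k+1}\max_ma_m$. Hence \eqref{eq:pair} holds with $f^\flat$ in place of $f$, and the last step in the proof of Lemma \ref{le:step} gives the result.
\end{proof}

Taking $\xi_j=1$ gives lower bounds for the error at the downwind points. Choosing $\xi_j$ so that $\theta_j(\xi_j)$ is the mean of $\theta_j$ gives the same bounds for the cell averages. When $n=p+1$ they also hold at the interior Radau points, since $\Pi u-u=\Oh(h^{p+2})$ there. Thus the order $p+2$ at these points fails for the $L^2$ projection on quasi-uniform meshes, for every $p\geq1$.

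Part (c) applies to the experiment in \cite[Section 5]{CZZ}, where $u_0=e^{\sin x}$ and the cell size drops by a factor of three at $x=0$. For $p=3$ and $p=4$ the derivatives $u_0^{(p+1)}(0)$ and $u_0^{(p+2)}(0)$ are non-zero. The asymptotic orders of the maximum error at the downwind points are therefore exactly those in Table \ref{ta:orders}. This accounts for the loss of the order $2p+1$ reported there for these two projections.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
Initial projection&$p=1$&$p=2$&$p=3$&$p=4$\\ \hline\hline
$L^2$ projection $\Pi_0$&$9/4$&$10/3$&$35/8$&$27/5$\\ \hline
Radau projection $\Pi_1$&$3$&$25/6$&$21/4$&$63/10$\\ \hline
Complete projection&$3$&$5$&$7$&$9$\\ \hline
\end{tabular}
\caption{Orders at the downwind points on quasi-uniform meshes, from Theorem \ref{th:main}. By Theorem \ref{th:sharp}, the entries below $2p+1$ cannot be improved.}
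\label{ta:orders}
\end{table}

\subsubsection*{Mapped meshes}
Finally, we show that the smoothness assumed in Theorem \ref{th:main}(c) is the right one. Let $X:\mathbb R\to\mathbb R$ be increasing and bi-Lipschitz with $X(y+1)=X(y)+1$, and consider the meshes $x_j=X(j/N)$.

\begin{theorem}\label{th:mapped}
Let $Q$ satisfy the moment condition and have type $(n,k)$ with $n+k=2p+1$, as the projections $\Pi_l$ with $l<p$ do. Fix $t>0$. Then $\|\theta(t)\|_\infty=\Oh(N^{-2p-1})$ for every smooth periodic $u_0$ if and only if $X'\in W^{k,\infty}$.
\end{theorem}
\begin{proof}
If $X'\in W^{k,\infty}$, then $h_j=\int_{j/N}^{(j+1)/N}X'$ shows that the meshes are $k$-smooth with a fixed constant, and Theorem \ref{th:main}(c) applies.

Conversely, assume the bound. By linearity it holds for $u_0=e^{2\pi\ii x}$. Then \eqref{eq:duhamel} and \eqref{eq:gm} give
\[
\Big\|\sum_{m=1}^kS(t)D^mg^{[m]}\Big\|_\infty\leq CN^{-2p-1}.
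\]
We pair this sum with $N^{2p+1}\tilde\Pi\phi_t$, for a fixed smooth periodic $\phi$, and let $N\to\infty$. The errors in Lemma \ref{le:dual} tend to zero and $\|\tilde\Pi\phi_t\|_1\to\|\phi\|_1$. Also $N\hh\to\gamma:=X'\circ X^{-1}$ boundedly and almost everywhere. With $F=\gamma^{2p+1}u_0$ and $\bar\Psi_m$ the mean of $\Psi_m$, we obtain
\[
\Big|\sum_{m=1}^k(-1)^m\bar\Psi_m(2\pi\ii)^{2p+1-m}\int_0^1F\phi^{(m)}dx\Big|\leq C\|\phi\|_1,
\]
where $C$ is independent of $\phi$. Hence the distribution $\sum_{m=1}^k\bar\Psi_m(2\pi\ii)^{2p+1-m}F^{(m)}$ belongs to $L^\infty$. Since $F\in L^\infty$ and $\bar\Psi_k\neq0$ by \eqref{eq:mean}, repeated integration gives $F\in W^{k,\infty}$. As $\gamma$ is bounded away from zero, $\gamma\in W^{k,\infty}$. Differentiating $X'=\gamma\circ X$ repeatedly now gives $X'\in W^{k,\infty}$.
\end{proof}

\section{Discussion}
The results have a common explanation. The $L^2$ projection differs from the superconvergent state by the $p$-th discrete derivative of a function of size $h^{2p+1}$, and this function carries the factor $\hh(x)^{2p+1}$. On a smoothly varying mesh the derivatives are harmless, and only an exponentially decaying initial layer remains. On a rough mesh they are controlled only by the numerical dissipation, which smooths over the length $\ell\approx h^{(2p+1)/(2p+2)}$ at a fixed time. The error that survives has size $h^{2p+1}\ell^{-p}=h^{p+1+p/(2p+2)}$. If large cells are rare, a signal may meet too few of them to be smoothed at all, and this produces the dependence on $q$ for arbitrary meshes.

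The theorems also say how much preparation of the initial data is needed. Order $2p+1$ holds on all meshes, pointwise, when the initial projection is complete. For any other initial projection it fails already on meshes with two cell sizes.

We have treated the semi-discrete upwind scheme with a constant coefficient in one dimension. We have not determined the typical order on randomly perturbed meshes, for which Theorem \ref{th:main}(b) gives only a guaranteed order. Time discretization, other fluxes and variable coefficients are not covered, and it would be interesting to know whether Theorem \ref{th:damp} extends to them.

\end{document}
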